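\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Cm}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}

\title{Optimal regularity in the\\ Howland--Kato commutator problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all bounded functions $g$ such that $i[f(P),g(Q)]$ is nonnegative and nonzero for some bounded $f$. They are the strictly monotone functions that satisfy a Dini condition. For pairs whose derivatives have regular tails we give a necessary and sufficient condition for positivity up to scaling. In particular, $f$ and $g$ can both be nowhere twice differentiable.
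\end{abstract}

\section{Introduction and main results}

We work in $L^2(\R)$ with the momentum operator $P=-i\frac{d}{dx}$ and the position operator $Q=x$. Two bounded real Borel functions $f,g$ form a \emph{positive pair} if
\[
\Cm(f,g):=i\,[\,f(P),g(Q)\,]
\]
is nonnegative and not zero. Our first result identifies the functions that belong to such a pair.

\begin{theorem}\label{thm:main}
A bounded real Borel function $g$ belongs to a positive pair if and only if it agrees almost everywhere with a continuous, strictly monotone function satisfying
\begin{equation}\label{eq:dini}
\int_0^1\rho_g(t)\,\frac{\dd t}{t}<\infty,
\qquad\text{where}\quad
\rho_g(t):=\sup_{x\in\R}\left|\ln\frac{g(x+t)-g(x)}{g(x)-g(x-t)}\right|.
\end{equation}
In this case the partner $f$ can be chosen entire of exponential type.
\end{theorem}

Condition \eqref{eq:dini} implies that $g$ is $C^1$. It holds whenever $\ln|g'|$ is uniformly H\"older or Dini continuous. This is far less regularity than had been conjectured, as we now recall.

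\subsection*{The Howland--Kato commutator problem}

Howland \cite{Ho} noticed that $\arctan(x/2)$ and $\tanh x$ form a positive pair, and Kato \cite{Ka} asked for all such pairs. Let $K_a$ be the class of bounded real functions with an analytic extension $h$ to $\{|\operatorname{Im}z|<a\}$ such that $\operatorname{Im}h(z)\operatorname{Im}z\ge0$. Kato showed that $\Cm(f,g)\ge0$ if $f\in K_a$, $g\in K_b$ and $ab\ge\pi/2$. He conjectured that, up to a common sign, there are no other examples.

Herbst and Kriete \cite[Theorem 1.3]{HK} proved the following fact, which we shall use: \emph{the members of a positive pair have versions that are both nondecreasing or both nonincreasing}. They also proved continuity, and Froese and Herbst \cite{FH} proved absolute continuity. In \cite{FH} it is shown, moreover, that $g$ lies in a Kato class if $f'$ has an exponential moment or if the commutator has finite rank.

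Frank and Ivanisvili \cite{FI} recently disproved the conjecture. Their main theorem says that $\Cm(\arctan,\arctan)\ge0$, and they prove more generally that $i[\arctan(\alpha P),\arctan(\beta Q)]\ge0$ for $0<\alpha\beta\le3.125$. Their functions still lie in Kato classes, and only the condition $ab\geq\pi/2$ fails. This left open the whole range between absolute continuity, known to be necessary, and analyticity in a strip. Theorem \ref{thm:main} settles this question.

\subsection*{Pairs of functions}

Which partners a function admits depends on its smoothness, which we measure by polynomial approximation. For continuous, strictly increasing $g$ put
\[
[g]_z:=g(z+1)-g(z-1),\qquad
E_n(g):=\sup_{z\in\R}\ \inf_{\deg p\le n}\frac{\|g-p\|_{L^\infty(z-1,z+1)}}{[g]_z}\ \le 1 .
\]
A \emph{profile} is a positive, continuous, integrable function $v$ on $[0,\infty)$ such that $\ln v$ is convex and $v(s)/v(2s)$ is nondecreasing. Examples are $(1+s)^{-p}$ with $p>1$ and $\exp(-s^\gamma)$ with $0<\gamma\le1$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

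\begin{theorem}\label{thm:pairs}
Let $f,g$ be absolutely continuous with $f'\asymp v(|\cdot|)$ and $g'\asymp w(|\cdot|)$, where $v,w$ are profiles. The following are equivalent.
\begin{itemize}
\item[(a)] $i[f(\alpha P),g(\beta Q)]\ge0$ for some $\alpha,\beta>0$.
\item[(b)] $i[f(\alpha P),g(\beta Q)]\ge0$ for all $\alpha,\beta>0$ with $\alpha\beta$ sufficiently small.
\item[(c)] There are $C,c>0$ such that $E_n(g)\le Cv(cn)$ and $E_n(f)\le Cw(cn)$ for all $n\geq1$.
\end{itemize}
\end{theorem}

Thus each function has to be exactly as smooth as the decay of the other one's derivative dictates. Exponential tails correspond to analyticity in a strip, as in Kato's examples. Power tails correspond to finite smoothness.

When one function is the arctangent, no assumption on the other is needed. Call $g$ \emph{tame} if it is bounded and $C^1$, $g'>0$, and $\ln g'$ is uniformly continuous. Write $\Delta_t^2g(x):=g(x+t)+g(x-t)-2g(x)$.

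\begin{corollary}\label{cor:arctan}
A bounded real Borel function $g$ forms a positive pair with $\arctan(\alpha\,\cdot)$ for some $\alpha>0$ if and only if it has a tame version such that, for some $C$,
\begin{equation}\label{eq:zyg}
|\Delta_t^2g'(x)|\le C\,t\,g'(x)\qquad\text{for all }x\in\R,\ 0<t\le1 .
\end{equation}
Moreover, the nowhere twice differentiable function
\begin{equation}\label{eq:ex}
g(x)=\int_0^x\Big(2+\sum_{k\ge1}2^{-k}\cos(2^ky)\Big)\frac{\dd y}{1+y^2}
\end{equation}
satisfies $i[g(\alpha P),g(\alpha Q)]\ge0$ for all small $\alpha>0$.
\end{corollary}

Our last result has an explicit constant. It involves the Schwarzian derivative $Sg=g'''/g'-\frac32(g''/g')^2$.

\begin{theorem}\label{thm:schwarz}
Let $s>0$ and let $g\in C^3(\R)$ satisfy $g(\pm\infty)=\pm1$, $Sg\le0$ and $0<g'\le s(1-g^2)$. Then $i[\arctan(P/s),g(Q)]\ge0$. The conclusion fails in general if $P/s$ is replaced by a larger multiple of $P$.
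\end{theorem}

This contains both Howland's example and the positivity of $\Cm(\arctan,\arctan)$.

We do not obtain a description of all positive pairs. Theorem \ref{thm:pairs} assumes regular tails and does not give the largest admissible $\alpha\beta$. For the particular pair $(\arctan,\arctan)$ we do not enlarge the numerical range of \cite{FI}; see Remark \ref{rem:last}.

\subsection*{Outline of the proof}

The necessity statements all come from one inequality, which holds for every positive pair.

\begin{proposition}\label{prop:nec}
Let $f,g$ be bounded, nondecreasing and nonconstant, with $\Cm(f,g)\ge0$. Then $g$ has a tame version, and there are $C,c>0$, depending only on $f$, such that
\[
E_n(g)\le C\,T_n,\qquad T_n:=\int_{|\xi|\ge cn}\frac{\dd f(\xi)}{|\xi|}+e^{-cn},\qquad n\geq1 .
\]
In particular, $\sum_nE_n(g)<\infty$, because $\sum_nT_n<\infty$.
\end{proposition}

The partner in Theorem \ref{thm:main} is constructed by solving a convolution equation. Theorem \ref{thm:pairs} is obtained by perturbing Kato's examples, as follows. Let $\D:=\{1,2,4,\dots\}$ and $\delta_n(g):=E_n(g)+e^{-n}$. For tame $f,g$ we write $g\prec f$ if $\sum_nE_n(g)<\infty$ and if, for every $R>0$, the two quantities
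\begin{gather}
\sup_{\xi\in\R}\ \sum_{n\in\D,\ n\ge\hbar^{-1/2}}\delta_n(g)\,\frac{f(\xi+R\hbar n)-f(\xi-R\hbar n)}{\hbar f'(\xi)},\label{eq:S1}\\
\hbar^{-1/2}\sum_{n\in\D,\ n\ge\hbar^{-1/2}}\delta_n(g)\sup_{|\xi-\zeta|\le R\hbar n}\Big(\frac{f'(\xi)}{f'(\zeta)}\Big)^{1/2}\label{eq:S2}
\end{gather}
tend to zero as $\hbar\downarrow0$.

\begin{proposition}\label{prop:suf}
If $f,g$ are tame, $g\prec f$ and $f\prec g$, then $f(\alpha\,\cdot)$ and $g(\beta\,\cdot)$ form a positive pair whenever $\alpha,\beta>0$ and $\alpha\beta$ is sufficiently small.
\end{proposition}

\subsection*{Outline of this paper}

Proposition \ref{prop:nec} is proved in Section \ref{sec:nec} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:suf} contains the proof of Proposition \ref{prop:suf}, from which we deduce Theorem \ref{thm:pairs} and Corollary \ref{cor:arctan} in Section \ref{sec:pairs}. Section \ref{sec:schwarz}, on Theorem \ref{thm:schwarz}, is independent of these proofs.

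Positive constants $C,c$ may change from line to line. Inner products are linear in the second entry, the Fourier transform is unitary, and the \emph{spectrum} of a function is the support of its Fourier transform.

\section{Proof of Proposition \ref{prop:nec}}\label{sec:nec}

\subsection*{Preliminaries}

If $f$ is bounded and nondecreasing and $g$ is bounded and $C^1$, then the quadratic form of $\Cm(f,g)$ on $C_c^\infty(\R)$ has the continuous kernel
\begin{equation}\label{eq:kernel}
\frac1{2\pi}\,\phi_f(x-y)\,L_g(x,y),\qquad
\phi_f(r):=\int e^{ir\xi}\dd f(\xi),\quad L_g(x,y):=\frac{g(x)-g(y)}{x-y}.
\end{equation}
This is \cite[Lemma 3.3]{HK} for smooth $g$ with bounded derivatives, and follows in general by mollification. The antiunitary map $\mathcal Ju:=\overline{\widehat u}$ interchanges $P$ and $Q$, so $\mathcal J\Cm(f,g)\mathcal J^{-1}=\Cm(g,f)$. By dilation, the positivity of $i[f(\alpha P),g(\beta Q)]$ for $\alpha,\beta>0$ depends only on $\alpha\beta$. Finally, a tame function satisfies
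\begin{equation}\label{eq:tame}
g'(x+y)\le Ce^{C|y|}g'(x),\qquad g'(x)\asymp[g]_x ,
\end{equation}
and in particular $g'$ is bounded.

The next lemma is Bernstein's classical inverse theorem; see \cite[Chapter 7]{DL}.

\begin{lemma}\label{lem:bern}
Let $g$ be continuous and strictly increasing, with $\sum_nE_n<\infty$, where $E_n=E_n(g)$. Then $g\in C^1$ and, with an absolute constant $C$, for $z\in\R$, $|t|\le\frac12$, $N\ge1$ and $k=0,1$,
\begin{align}
g'(z)&\le C[g]_z\Big(N+\sum_{n\ge N/2}E_n\Big),\label{eq:B1}\\
|g'(z+t)-g'(z)|&\le C[g]_z\sum_{n\in\D}nE_n\min\{1,n|t|\},\label{eq:B2}\\
|\Delta_t^2g^{(k)}(z)|&\le C[g]_z\sum_{n\in\D}n^kE_n\min\{1,n^2t^2\}.\label{eq:B3}
\end{align}
\end{lemma}

\begin{proof}
Let $p_n$ be the best approximant of degree at most $n$ on $[z-1,z+1]$. On this interval $|p_{2n}-p_n|\le2E_n[g]_z$ and $|p_N-g(z)|\le2[g]_z$. By Bernstein's inequality, each of the first three derivatives costs a factor $Cn$ (respectively $CN$) on $[z-\frac12,z+\frac12]$. Now sum the series $g=p_N+\sum_{n\in N\D}(p_{2n}-p_n)$, taking $N=1$ for \eqref{eq:B2} and \eqref{eq:B3}, and use that $E_n$ is nonincreasing.
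\end{proof}

We fix an even real Schwartz function $\varphi$ with $\int\varphi=1$ such that $\widehat\varphi$ is constant on $[-5,5]$ and supported in $[-7,7]$. Put
\[
\varphi_\mu(x):=\mu\varphi(\mu x),\qquad \psi_\mu:=\varphi_{2\mu}-\varphi_\mu .
\]
The spectrum of $\psi_\mu$ lies in $\{5\mu\le|\xi|\le14\mu\}$.

\subsection*{Proof of Proposition \ref{prop:nec}}

All constants in this proof depend only on $f$.

\medskip
\emph{Step 0: Reduction.} It suffices to show that every smooth tame $g$ with $\Cm(f,g)\ge0$ satisfies
\begin{equation}\label{eq:apriori}
c[g]_x\le g'(x)\le C[g]_x,\qquad E_n(g)\le CT_n .
\end{equation}
Indeed, for general $g$ let $g^\tau$ be its convolution with $(2\tau)^{-1}\sech^2(x/\tau)$. Then $g^\tau$ is smooth and tame, since $|(g^\tau)''|\le2\tau^{-1}(g^\tau)'$. Also $\Cm(f,g^\tau)\ge0$, because this operator is an average of conjugates of $\Cm(f,g)$ by translations. By \eqref{eq:apriori} and \eqref{eq:B2}, the derivatives $(g^\tau)'$ are uniformly bounded and
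\[
|(g^\tau)'(z+t)-(g^\tau)'(z)|\le\Omega(t)\,(g^\tau)'(z)\qquad(|t|\le\tfrac12),
\]
where $\Omega$ is independent of $\tau$ and $\Omega(t)\to0$ as $t\to0$. Let $\tau\to0$. By the Arzel\`a--Ascoli theorem, $g$ has a $C^1$ version obeying the same inequality. The zero set of $g'$ is then open and closed, hence empty. So $g$ is tame, and the bound on $E_n$ passes to the limit.

From now on $g$ is smooth and tame, so that $M:=\sup_xg'(x)/[g]_x$ is finite.

\medskip
\emph{Step 1: Two-point positivity.} We start from the $2\times2$ minors of the kernel, as in \cite{Ka,HK}. Choose $\delta\in(0,1]$ with $|\phi_f|\ge\phi_f(0)/2$ on $[-2\delta,2\delta]$. Since \eqref{eq:kernel} is positive semidefinite,
\[
\frac{g'(y)}{(g(y)-g(x))^2}\ge\frac1{4g'(x)(y-x)^2}\qquad\text{for }0<|x-y|\le2\delta .
\]
Integration over $\delta\le\pm(y-x)\le2\delta$ gives $|g(x\pm\delta)-g(x)|\le8\delta g'(x)$. Integrating this over $x$ in an interval of length $\delta/2$, we see that the increments of $g$ over adjacent intervals of that length differ at most by a factor $32$. Consequently
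\begin{equation}\label{eq:doubling}
g(x+4)-g(x-4)\le C\big(g(x+\delta)-g(x-\delta)\big)\le C\min\{g'(x),[g]_x\}.
\end{equation}
This proves the first inequality in \eqref{eq:apriori}, and $M\ge c$.

\medskip
\emph{Step 2: Testing at opposite frequencies.} In this step and the next we show that $E_n(g)\le CMT_n$. After a translation and normalization we consider the interval $[-1,1]$ and assume $g(0)=0$, $[g]_0=1$. Let $\tilde g$ be the continuous function that equals $g$ on $[-3,3]$ and is constant on the two complementary half-lines. By \eqref{eq:doubling}, $|\tilde g|+|\tilde g'|\le CM$.

Let $\lambda$ be a large even integer. Let $\chi$ be the convolution of $\mathbf 1_{[-2,2]}$ with the probability density proportional to $(\sin x/x)^\lambda$. This density has mass at most $Ce^{-c\lambda}$ outside $[-1,1]$. Hence $0\le\chi\le1$, the spectrum of $\chi$ lies in $[-\lambda,\lambda]$, and
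\begin{equation}\label{eq:chi}
1-\chi\le Ce^{-c\lambda}\ \text{ on }[-1,1],\qquad \chi\le Ce^{-c\lambda}\ \text{ outside }[-3,3].
\end{equation}
Fix a Schwartz function $\theta$ such that $\widehat\theta$ is supported in $[2,8]$ and positive on $(2,8)$. For $\mu\ge\lambda$ and $x_0\in\R$ put
\[
u(x):=\chi(x)\,\mu^{1/2}\theta(\mu(x-x_0)),\qquad\gamma:=\tilde g-\tilde g(x_0),\qquad
A_\mu:=\int_{\mu\le|\xi|\le9\mu}\dd f .
\]
Then $\|u\|\le C$ and $\|\gamma u\|\le CM/\mu$. The spectra of $u$ and $\bar u$ lie in $[\mu,9\mu]$ and $[-9\mu,-\mu]$, so $\ip{\bar u}{u}=0$ and
\[
\|(f(P)-f(\mu))u\|+\|(f(P)-f(-\mu))\bar u\|\le CA_\mu .
\]
For the form $q(u_1,u_2):=i\ip{f(P)u_1}{\gamma u_2}-i\ip{\gamma u_1}{f(P)u_2}$ this implies
\begin{equation}\label{eq:q}
|q(u,u)|+|q(\bar u,\bar u)|+\big|q(\bar u,u)+i(f(\mu)-f(-\mu))\ip{\bar u}{\tilde gu}\big|\le CMA_\mu/\mu .
\end{equation}

On functions supported in $[-3,3]$, $q$ is the form of $\Cm(f,g)$ and so is nonnegative. Let $|\sigma|=1$, and let $r$ be the restriction of $u+\sigma\bar u$ to $\{|x|>3\}$. By \eqref{eq:chi}, $\|r\|\le Ce^{-c\lambda}$ and $\|\gamma r\|\le CMe^{-c\lambda}/\mu$. Comparing $u+\sigma\bar u$ with $u+\sigma\bar u-r$, we obtain
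\[
q(u+\sigma\bar u,u+\sigma\bar u)\ge-CMe^{-c\lambda}/\mu .
\]
We choose $\sigma$ so that the cross term equals $-2|q(\bar u,u)|$ and apply \eqref{eq:q}. Since $f(\mu)-f(-\mu)\ge c$ for large $\lambda$, the function $b:=\chi^2\tilde g$ satisfies
\begin{equation}\label{eq:wavelet}
\Big|\mu\int b(x)\,\theta(\mu(x-x_0))^2\dd x\Big|=|\ip{\bar u}{\tilde gu}|\le CM\,\frac{A_\mu+e^{-c\lambda}}{\mu}\qquad\text{for all }x_0 .
\end{equation}

\medskip
\emph{Step 3: Approximation by polynomials.} The Fourier transform of $\theta^2$ is positive on $(4,16)$. The positive frequency part of $\psi_1$ is therefore the convolution of $\theta^2$ with a Schwartz function. As $b$ is real and $\psi_1$ is real and even, $\|b*\psi_\mu\|_\infty$ obeys the bound in \eqref{eq:wavelet}. Summing over $\mu\in\lambda\D$ gives
\[
\|b-b*\varphi_\lambda\|_\infty\le CM\Big(\int_{|\xi|\ge\lambda}\frac{\dd f(\xi)}{|\xi|}+e^{-c\lambda}\Big).
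\]
By \eqref{eq:chi}, $|g-b|\le CMe^{-c\lambda}$ on $[-1,1]$. The function $b*\varphi_\lambda$ is bounded by $CM$ and has spectrum in $[-7\lambda,7\lambda]$. On $[-1,1]$ it thus differs from its Taylor polynomial of degree $n\ge40\lambda$ by at most $CM(7\lambda)^{n+1}/(n+1)!\le CM2^{-n}$. Taking for $\lambda$ the largest even integer not exceeding $n/40$, we get $E_n(g)\le CMT_n$ for large $n$. For the remaining $n$ this is clear from $E_n\le1$ and $M\ge c$.

\medskip
\emph{Step 4: The bound on $M$.} By Step 3 and \eqref{eq:B1},
\[
M\le CN+CM\sum_{n\ge N/2}T_n .
\]
We have $\sum_nT_n\le c^{-1}\int\dd f+C<\infty$. So for $N$ large, depending only on $f$, the last term can be absorbed. Thus $M\le C$, which proves \eqref{eq:apriori}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Since $\Cm(-f,-g)=\Cm(f,g)$, the monotonicity theorem of \cite{HK} allows us to consider only nondecreasing functions. For tame $g$ put $d(t):=\sup_x|\Delta_t^2g(x)|/g'(x)$. By \eqref{eq:tame},
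\begin{equation}\label{eq:rhod}
ct\rho_g(t)\le d(t)\le Ct\rho_g(t)\quad\text{and}\quad\rho_g(t)\le C\qquad\text{for }0<t\le1 .
\end{equation}

\subsection*{Necessity of the Dini condition}

If $g$ belongs to a positive pair, then it has a tame version with $\sum_nE_n(g)<\infty$, by Proposition \ref{prop:nec}. From \eqref{eq:B3} we get $\int_0^{1/2}d(t)t^{-2}\dd t\le C\sum_{n\in\D}nE_n(g)<\infty$. By \eqref{eq:rhod} this gives \eqref{eq:dini}.

\subsection*{Two lemmas}

The fact that a Dini condition of this type gives $C^1$ regularity goes back to Carleson \cite{Ca}.

\begin{lemma}\label{lem:carleson}
A bounded, continuous, strictly increasing function satisfying \eqref{eq:dini} is tame.
\end{lemma}

\begin{proof}
Let $D_t(x):=(g(x+t)-g(x))/t$ and $r(t):=\sum_{k\ge1}\rho_g(2^{-k}t)$. Then $\int_s^{2s}r\dd t/t=\int_0^s\rho_g\dd t/t$, so $r(t)<\infty$ for almost all small $t$. Since $D_{2t}(x)$ is the mean of $D_t(x)$ and $D_t(x+t)$, the logarithms of both are within $\rho_g(t)$ of $\ln D_{2t}(x)$. If $r(t)<\infty$, it follows that $\ln D_{2^{-k}t}$ converges uniformly as $k\to\infty$. Hence $g\in C^1$ and $g'>0$. It also follows that $\ln g'(x)$ and $\ln g'(x+t)$ are within $r(t)$ of $\ln D_t(x)$.

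Thus $m(t):=\sup_x|\ln g'(x+t)-\ln g'(x)|\le2r(t)$. For $0<h<s$, we average $m(h)\le m(t)+m(t+h)$ over $t\in(s,2s)$ and find $m(h)\le C\int_0^{2s}\rho_g\dd t/t$. This tends to zero with $s$.
\end{proof}

\begin{lemma}\label{lem:band}
Let $f$ be bounded and nondecreasing, and let $b$ be bounded and real with spectrum in $[-\lambda,\lambda]$. Then
\[
\pm\,\Cm(f,b)\le\|b\|_\infty\big(f(P+\lambda)-f(P-\lambda)\big).
\]
\end{lemma}

\begin{proof}
For $\Pi:=\mathbf 1_{(\xi,\infty)}(P)$, the operator $i[\Pi,b]=i\Pi b(1-\Pi)-i(1-\Pi)b\Pi$ is selfadjoint and has norm at most $\|b\|_\infty$. It does not change when multiplied on either side by $E:=\mathbf 1_{[\xi-\lambda,\xi+\lambda]}(P)$. Hence $\pm i[\Pi,b]\le\|b\|_\infty E$. Now integrate against $\dd f(\xi)$.
\end{proof}

\subsection*{Construction of the partner}

Let $g$ be bounded, continuous and strictly increasing and satisfy \eqref{eq:dini}. By Lemma \ref{lem:carleson} and \eqref{eq:rhod}, $g$ is tame and $\int_0^1d(t)t^{-2}\dd t<\infty$.

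\medskip
\emph{Step 1: Local expansion.} Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $0<\delta<\frac14$ and $z\in\R$ let
\[
h_z(x):=\chi\Big(\frac{x-z}\delta\Big)\Big(\frac{g(x)-g(z)}{g'(z)}-(x-z)\Big),\qquad
\Omega_\delta:=\sup_{|x-y|\le4\delta}\Big|\frac{g'(x)}{g'(y)}-1\Big| .
\]
By tameness, $\Omega_\delta\to0$ as $\delta\to0$. The Leibniz rule for differences gives $\|\Delta_t^2h_z\|_\infty\le d_\delta(t)$, where
\[
d_\delta(t):=C\big(d(t)+\Omega_\delta t^2/\delta\big)\ \text{ for }t\le\delta,\qquad
d_\delta(t):=C\Omega_\delta\delta\ \text{ for }t>\delta .
\]
Note that $\int_0^\infty d_\delta(t)t^{-2}\dd t\to0$ as $\delta\to0$.

We have $h_z=\sum_{\mu\in2^{\mathbb Z}}h_z*\psi_\mu$, with uniform convergence. Since $\psi_\mu$ is even and has integral zero,
\[
\|h_z*\psi_\mu\|_\infty\le a_\mu:=\int_0^\infty|\psi_\mu(t)|\,d_\delta(t)\dd t,
\qquad\sum_\mu\mu a_\mu\le C\int_0^\infty\frac{d_\delta(t)}{t^2}\dd t .
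\]
The numbers $a_\mu$ do not depend on $z$. We fix $\delta$ so small that $m:=\sum_\mu a_\mu\mathbf 1_{[-14\mu,14\mu]}$ satisfies $\|m\|_1<1$.

\medskip
\emph{Step 2: Positivity on short intervals.} Let $F_0(\xi):=e^{-\xi^2}$ and
\[
F:=F_0+m*F_0+m*m*F_0+\cdots .
\]
Then $F$ is positive, continuous, bounded and integrable, and $F=F_0+m*F$. Let $f_*$ be a primitive of $F$. Lemma \ref{lem:band}, summed over $\mu$, gives $\Cm(f_*,h_z)\ge-(m*F)(P)$. On $(z-\delta,z+\delta)^2$ we have $L_g=g'(z)(1+L_{h_z})$, and $\phi_{f_*}(x-y)/(2\pi)$ is the kernel of $F(P)$. So for $u\in C_c^\infty(z-\delta,z+\delta)$,
\begin{equation}\label{eq:local}
\ip u{\Cm(f_*,g)u}=g'(z)\ip u{(F(P)+\Cm(f_*,h_z))u}\ge g'(z)\ip u{F_0(P)u}.
\end{equation}

\medskip
\emph{Step 3: Patching.} Let $\eta\in C_c^\infty(-\delta,\delta)$ be real with $\|\eta\|=1$, put $\eta_z:=\eta(\cdot-z)$, and let $f$ be a primitive of $F*|\widehat\eta|^2$. Then $f$ is bounded and
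\[
\phi_f(x-y)=\phi_{f_*}(x-y)\int\eta_z(x)\eta_z(y)\dd z .
\]
In particular, $\phi_f$ has compact support, so $f$ is entire of exponential type. By \eqref{eq:kernel} and \eqref{eq:local}, every nonzero $u\in C_c^\infty(\R)$ satisfies
\[
\ip u{\Cm(f,g)u}=\int\ip{\eta_zu}{\Cm(f_*,g)\eta_zu}\dd z>0 .
\]
Hence $f,g$ is a positive pair.\qed

\begin{remark}
Condition \eqref{eq:dini} is a weighted form of the Besov class $B^1_{\infty,1}$. This class appears in Peller's work on Hankel matrices \cite{P1} and on operator Lipschitz functions \cite{P2}, which suggested the statement of Theorem \ref{thm:main}. Estimating commutators one frequency band at a time is the strategy of \cite{P2}.
\end{remark}

\section{Proof of Proposition \ref{prop:suf}}\label{sec:suf}

\subsection*{Approximation by entire functions}

\begin{lemma}\label{lem:entire}
Let $g$ be tame and $\delta_n=\delta_n(g)$. There are entire functions $g_n$, real on $\R$, such that for $x\in\R$ and $|y|\le1$,
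\begin{gather}
|g_n(x)-g(x)|\le C\delta_ng'(x),\qquad|g_n(x+iy)-g(x)|\le Ce^{Cn}g'(x),\label{eq:ent1}\\
|(g_{2n}-g_n)(x+iy)|\le C\delta_ne^{Cn|y|}g'(x).\label{eq:ent2}
\end{gather}
\end{lemma}

\begin{proof}
Let $p_z$ be the best approximant of degree at most $n$ on $[z-1,z+1]$. It depends continuously on $z$. The Chebyshev--Bernstein growth bound gives $|p_z(\zeta)-g(z)|\le2[g]_z(1+2|\zeta-z|)^n$ for complex $\zeta$. By \eqref{eq:tame} there is therefore a $C_0$ with
\[
|p_z(x+iy)-g(x)|\le Cg'(x)e^{C_0n(1+|x-z|)}\qquad(|y|\le1).
\]
Put $A:=2C_0+2$ and
\[
g_n(\zeta):=\sqrt{An/\pi}\int p_z(\zeta)\,e^{-An(\zeta-z)^2}\dd z .
\]
The normalized Gaussian has integral one for every complex $\zeta$, so the second bound in \eqref{eq:ent1} follows. For real $\zeta=x$, the region $|x-z|\le1$ contributes at most $CE_n(g)g'(x)$ to $g_n(x)-g(x)$, and its complement at most $Ce^{-n}g'(x)$. This is the first bound.

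Finally, we apply the three lines theorem to $\zeta\mapsto(g_{2n}-g_n)(\zeta)e^{-(\zeta-x)^2}$ in the strips $0\le\pm\operatorname{Im}\zeta\le1$. By \eqref{eq:ent1} and \eqref{eq:tame}, the left side of \eqref{eq:ent2} is at most $C\delta_n^{1-|y|}e^{Cn|y|}g'(x)$. Since $\delta_n\ge e^{-n}$, this proves \eqref{eq:ent2}.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:suf}}

\emph{Step 0: Notation.} Let $\hbar=\eps^2=\alpha\beta$. By scaling, it suffices to treat
\[
f^\eps:=\eps^{-1}f(\eps\,\cdot),\qquad g^\eps:=\eps^{-1}g(\eps\,\cdot),
\]
whose derivatives we call $F$ and $G$. Constants are independent of $\eps$, and $o(1)$ refers to $\eps\to0$, uniformly in all other variables. For small $\eps$, \eqref{eq:tame} gives
\begin{equation}\label{eq:mod}
F(x+y)\le Ce^{|y|/8}F(x),\qquad G(x+y)\le Ce^{|y|/8}G(x).
\end{equation}

Let $\kappa:=\sqrt{\pi/2}>1$ and $\omega(x):=\sqrt{\kappa/2}\,\sech(\kappa x)$, so that $\|\omega\|=1$ and $\widehat\omega=\omega$. Put $\omega_{z,\zeta}(x):=e^{i\zeta x}\omega(x-z)$. The windowed Fourier transform
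\[
(\W u)(z,\zeta):=(2\pi)^{-1/2}\ip{\omega_{z,\zeta}}u
\]
is an isometry from $L^2(\R)$ into $L^2(\R^2)$, and $|\W\mathcal Ju(z,\zeta)|=|\W u(\zeta,z)|$. In integrals over $\R^2$, $G$ is evaluated at $z$ and $F$ at $\zeta$. We fix $u\in L^2(\R)$, write $U:=\W u$, and shall prove
\begin{equation}\label{eq:goal}
\ip u{\Cm(f^\eps,g^\eps)u}=(1+o(1))\,I,\qquad I:=\iint FG\,|U|^2 .
\end{equation}
This implies the proposition.

\medskip
\emph{Step 1: Splitting the functions.} Let $N$ be the smallest element of $\D$ with $N\ge1/\eps$. With $g_n$ from Lemma \ref{lem:entire} we write $g^\eps=g^\flat+g^\sharp$, where
\[
g^\flat:=\eps^{-1}g_N(\eps\,\cdot),\qquad g^\sharp:=\sum_{n\in\D,\ n\ge N}b_n,\qquad b_n:=\eps^{-1}(g_{2n}-g_n)(\eps\,\cdot).
\]
The series converges uniformly, and by \eqref{eq:ent2},
\begin{equation}\label{eq:bn}
|b_n(x+iy)|\le a_nG(x)e^{\lambda_n|y|}\quad(|y|\le1),\qquad a_n:=C\delta_n(g)/\eps,\quad\lambda_n:=C\eps n\ge1 .
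\end{equation}
Cauchy's estimates give $|(g_{2n}-g_n)^{(k)}(x+iy)|\le Cn^k\delta_n(g)g'(x)$ for $n\ge8$, $|y|\le4/n$ and $k=1,2$. They also give $|g_8''(x+iy)|\le Cg'(x)$ for $|y|\le\frac12$. Hence, for $|y|\le4/N$,
\[
|g_N'(x+iy)-g'(x)|\le Cg'(x)\Big(\frac1N+\sum_{n\in\D}n\delta_n(g)\min\Big\{1,\frac nN\Big\}\Big).
\]
Since $\sum_{n\in\D}n\delta_n(g)<\infty$, we conclude that
\begin{equation}\label{eq:flat}
(g^\flat)'(x+iy)=(1+o(1))\,G(x)\qquad\text{for }|y|\le2 .
\end{equation}
We split $f^\eps=f^\flat+f^\sharp$ in the same way.

\medskip
\emph{Step 2: The main term.} Here we use Kato's representation and his rank one commutator \cite{Ka}, in the form of \cite[Section 7]{HK}. Let
\[
\tilde G(z):=\frac1{4\kappa}\int_{-\kappa}^\kappa(g^\flat)'(z+iy)\dd y .
\]
This function is real and equals $(\frac12+o(1))G(z)$. We have
\[
g^\flat(x)=\mathrm{const}+\int\tanh(\kappa(x-z))\,\tilde G(z)\dd z ,
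\]
as one sees by Fourier transforming the derivatives and using $\int\kappa\sech^2(\kappa x)e^{-ikx}\dd x=2\kappa k/\sinh(\kappa k)$. The same holds for $f^\flat$, with $\tilde F=(\frac12+o(1))F$. By \eqref{eq:kernel}, $i[\tanh\kappa(P-\zeta),\tanh\kappa(Q-z)]$ is $2/\pi$ times the projection onto $\omega_{z,\zeta}$. Therefore
\begin{equation}\label{eq:mainterm}
\ip u{\Cm(f^\flat,g^\flat)u}=4\iint\tilde F\tilde G\,|U|^2=(1+o(1))\,I .
\end{equation}

\medskip
\emph{Step 3: A weighted bound.} This and the next step are almost diagonalization arguments of the kind used in time-frequency analysis \cite{Gr}. Let $J$ be a bounded interval, let $V\in L^2(\R^2)$ be supported in $\R\times J$, and let $m$ be analytic near $\{|\operatorname{Im}|\le1\}$ with $|m(\xi+i\eta)|\le e^{\dist(\xi,J)}$ for $|\eta|\le1$. We claim that
\begin{equation}\label{eq:synth}
\|G^{1/2}m(P)\W^*V\|^2\le C\iint G\,|V|^2 .
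\end{equation}

For $\zeta\in J$ we have $m(P)\omega_{z,\zeta}(x)=e^{i\zeta x}k_\zeta(x-z)$, where $\widehat{k_\zeta}=m(\zeta+\cdot)\,\omega$. Since $|\widehat{k_\zeta}(\xi+i\eta)|\le Ce^{-(\kappa-1)|\xi|}$ for $|\eta|\le1$, the function $k_\zeta$ and its first two derivatives are bounded by $Ce^{-|x|}$. Mollifying $G$ at unit scale gives $G_1\asymp G$ with $|G_1'|+|G_1''|\le CG$. Two integrations by parts and \eqref{eq:mod} yield
\[
|\ip{m(P)\omega_{z,\zeta}}{G_1m(P)\omega_{z',\zeta'}}|\le C\sqrt{G(z)G(z')}\ \frac{e^{-|z-z'|/2}}{1+(\zeta-\zeta')^2}.
\]
Schur's test gives \eqref{eq:synth} for bounded, compactly supported $V$. The same argument works with $1$ in place of $G$. This shows that in general $\W^*V$ is in the domain of $m(P)$ and that \eqref{eq:synth} holds.

\medskip
\emph{Step 4: Off-diagonal decay.} Fix $n$ and omit it from the notation in \eqref{eq:bn}. For $k\in\mathbb Z$ and $V\in L^2(\R^2)$ put
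\[
J_k:=[k\lambda,(k+1)\lambda),\qquad V_k:=\W^*(\mathbf 1_{\R\times J_k}V),\qquad\nu_k(V)^2:=\iint_{\R\times J_k}G\,|V|^2 .
\]
Let $\tau_j:=e^{-\lambda(|j|-2)_+/2}$. Suppose that $m_1,m_2$ are analytic as above and bounded by $e^{\dist(\xi,J_k)/2}$ and $e^{\dist(\xi,J_l)/2}$, respectively. Then
\begin{equation}\label{eq:offdiag}
|\ip{m_1(P)V_k}{b\,m_2(P)U_l}|\le Ca\,\tau_{k-l}\,\nu_k(V)\,\nu_l(U).
\end{equation}
For $|k-l|\le2$ this follows from $|b|\le aG$ and \eqref{eq:synth}. For $k>l+2$ we use $e^{P/2}b(Q)=b(Q-\frac i2)e^{P/2}$ to write the inner product as
\[
e^{-(k-l-1)\lambda/2}\,\big\langle e^{-(P-k\lambda)/2}m_1(P)V_k,\ b(Q-\tfrac i2)\,e^{(P-(l+1)\lambda)/2}m_2(P)U_l\big\rangle .
\]
Both new multipliers are admissible in \eqref{eq:synth}, and $|b(x-\frac i2)|\le ae^{\lambda/2}G(x)$. This gives \eqref{eq:offdiag}. The case $l>k+2$ is symmetric.

\medskip
\emph{Step 5: The mixed terms.} Let $J_{kl}$ be the convex hull of $J_k\cup J_l$ and $\Phi_{kl}:=\int_{J_{kl}}F$. By \eqref{eq:flat} for $f^\flat$, \eqref{eq:mod} and $\lambda\ge1$, the function $m:=f^\flat-f^\flat(k\lambda)$ satisfies
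\[
|m(\xi+i\eta)|\le C\Phi_{kl}\,e^{\dist(\xi,J_{kl})/2}\qquad(|\eta|\le1).
\]
We have $u=\sum_kU_k$ and $\ip{U_k}{[f^\flat(P),b]U_l}=\ip{m(P)U_k}{bU_l}-\ip{U_k}{b\,m(P)U_l}$. So \eqref{eq:offdiag} gives
\[
|\ip u{\Cm(f^\flat,b)u}|\le Ca\sum_{k,l}\tau_{k-l}\Phi_{kl}\,\nu_k(U)\nu_l(U)\le Ca\sum_k\nu_k(U)^2\sum_l\tau_{k-l}\Phi_{kl}.
\]
For $\zeta\in J_k$, the interval $J_{kl}$ is covered by $|k-l|+1$ translates of $[\zeta-3\lambda,\zeta+3\lambda]$, each shifted by at most $(|k-l|-2)_+\lambda$. By \eqref{eq:mod},
\[
\Phi_{kl}\le C(|k-l|+1)\,\tau_{k-l}^{-1/4}\int_{\zeta-3\lambda}^{\zeta+3\lambda}F .
\]
Summing over $l$, and then over $n$, we obtain
\[
|\ip u{\Cm(f^\flat,g^\sharp)u}|\le C\iint G(z)\sum_na_n\big(f^\eps(\zeta+3\lambda_n)-f^\eps(\zeta-3\lambda_n)\big)\,|U|^2\dd z\dd\zeta .
\]
The right side is $o(1)I$, because \eqref{eq:S1} tends to zero. By the symmetry $\mathcal J$ and the assumption $f\prec g$, also $\ip u{\Cm(f^\sharp,g^\flat)u}=o(1)I$.

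\medskip
\emph{Step 6: The last term.} Let $\Lambda_n:=\sup_{|\xi-\zeta|\le3\lambda_n}F(\xi)/F(\zeta)$. For fixed $n$, \eqref{eq:mod} gives $\sup_{J_k}F\le C\Lambda_n\tau_{k-l}^{-1/4}\inf_{J_l}F$. So \eqref{eq:offdiag} with $m_1=m_2=1$ and Young's inequality for sequences imply
\[
|\ip V{\W(b_nu)}|\le Ca_n\sum_{k,l}\tau_{k-l}\,\nu_k(V)\nu_l(U)\le Ca_n\Lambda_n^{1/2}\Big(\iint\frac GF\,|V|^2\Big)^{1/2}I^{1/2}.
\]
We have $\sum_na_n\Lambda_n^{1/2}=o(1)$, because \eqref{eq:S2} tends to zero. By duality, and then by symmetry,
\[
\iint\frac FG\,|\W(g^\sharp(Q)u)|^2=o(1)I,\qquad\iint\frac GF\,|\W(f^\sharp(P)u)|^2=o(1)I .
\]
As $\W$ is an isometry, the Cauchy--Schwarz inequality gives $\ip{f^\sharp(P)u}{g^\sharp(Q)u}=o(1)I$. Thus $\ip u{\Cm(f^\sharp,g^\sharp)u}=o(1)I$. Together with \eqref{eq:mainterm} and Step 5, this proves \eqref{eq:goal}.\qed

\section{Proof of Theorem \ref{thm:pairs} and Corollary \ref{cor:arctan}}\label{sec:pairs}

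\subsection*{Properties of profiles}

A profile $v$ is nonincreasing, being log-convex and integrable. Log-convexity also gives
\begin{equation}\label{eq:v1}
v(s+r)\ge\frac{v(s)v(r)}{v(0)},\qquad v(s)\ge ce^{-Cs},\qquad\frac{v(s-r)}{v(s)}\le\frac{v(r)}{v(2r)}\quad\text{for }s\ge2r .
\end{equation}
The nondecreasing ratio $v(s)/v(2s)$ exceeds $2$ somewhere, since otherwise $v$ would not be integrable. Hence there is $\sigma>0$ with
\begin{equation}\label{eq:v2}
v(\Lambda s)\le C\Lambda^{-1-\sigma}v(s)\qquad\text{for }\Lambda,s\ge1 .
\end{equation}

\begin{lemma}\label{lem:prec}
Let $f,g$ be tame. Then $g\prec f$ in each of the following cases:
\begin{itemize}
\item[(i)] $E_n(g)\le Ce^{-cn}$;
\item[(ii)] $f'\asymp v(|\cdot|)$ and $E_n(g)\le Cv(cn)$ for a profile $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r:=R\hbar n$. In case (i), \eqref{eq:tame} bounds the $n$-th terms in \eqref{eq:S1} and \eqref{eq:S2}, including the prefactor, by $Cne^{-cn+Cr}$. The claim follows.

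In case (ii) we have $\delta_n(g)\le Cv(cn)$ after decreasing $c$, and we now keep this $c$ fixed. Let $R\hbar\le c/2$. We split \eqref{eq:S1} into three parts.

The terms with $r\le1$ are at most $Cnv(cn)$. If $1<r\le|\xi|/2$, then by \eqref{eq:v1} and the monotonicity of $v(s)/v(2s)$,
\[
\frac{f(\xi+r)-f(\xi-r)}{f'(\xi)}\le Cr\,\frac{v(r)}{v(2r)}\le Cr\,\frac{v(cn/2)}{v(cn)},
\]
so these terms are at most $Cnv(cn/2)$. By \eqref{eq:v2}, the first two parts sum to $O(\hbar^{\sigma/2})$. The remaining terms have $r>s:=\max\{1,|\xi|/2\}$. Since $f$ is bounded and $v(2s)\le Cf'(\xi)$, \eqref{eq:v2} bounds their sum by
\[
\frac{C\,v(cs/(R\hbar))}{\hbar\,v(2s)}\le C\hbar^\sigma .
\]

In \eqref{eq:S2}, the supremum is at most $Cv(r)^{-1/2}$ by \eqref{eq:v1}. This is bounded if $r\le1$, and it is always at most $Cv(cn)^{-1/2}$. So \eqref{eq:S2} is at most
\[
C\hbar^{-1/2}\Big(\sum_{n\in\D,\ n\ge\hbar^{-1/2}}v(cn)+\sum_{n\in\D,\ n>1/(R\hbar)}v(cn)^{1/2}\Big)\le C\hbar^{\sigma/2}.\qedhere
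\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:pairs}}

Clearly (b) implies (a). Assume (a). Proposition \ref{prop:nec}, applied to $f(\alpha\beta\,\cdot)$ and $g$, gives
\[
E_n(g)\le C\int_{cn}^\infty v(s)\,\frac{\dd s}s+Ce^{-cn}.
\]
By \eqref{eq:v1} and \eqref{eq:v2}, this is at most $Cv(c'n)$ for some $c'>0$. Exchanging $f$ and $g$ completes the proof of (c).

Now assume (c). Then $\sum_nE_n(g)<\infty$, and $g'(z)\asymp w(|z|)\asymp[g]_z$ by \eqref{eq:v1}. Lemma \ref{lem:bern}, in particular \eqref{eq:B2}, shows that $g$ is tame. Likewise $f$ is tame. Lemma \ref{lem:prec}(ii) and Proposition \ref{prop:suf} give (b).\qed

\subsection*{Proof of Corollary \ref{cor:arctan}}

For tame $g$, condition \eqref{eq:zyg} is equivalent to $E_n(g)=O(n^{-2})$. One direction is \eqref{eq:B3} with $k=1$. The other is Jackson's theorem \cite[Chapter 7]{DL}: on an interval of length two and for $n\geq2$, the error of best approximation of $g$ is at most $Cn^{-1}\sup_{t\le1/n}\|\Delta_t^2g'\|_\infty$, the norm being taken within that interval.

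If $g$ forms a positive pair with $\arctan(\alpha\,\cdot)$, then it has a nondecreasing version by \cite{HK}. By Proposition \ref{prop:nec} it has a tame version with $E_n(g)=O(n^{-2})$.

Conversely, let $g$ have these properties. Then $g\prec\arctan$ by Lemma \ref{lem:prec}(ii) with $v(s)=(1+s)^{-2}$. The arctangent is tame and analytic in the strip $|y|\le\frac12$, where $|\arctan'(x+iy)|\le C/(1+x^2)$. So $E_n(\arctan)\le Ce^{-cn}$ by Bernstein's theorem on analytic functions, and $\arctan\prec g$ by Lemma \ref{lem:prec}(i). Proposition \ref{prop:suf} now applies.

Finally, $W(y):=\sum_{k\ge1}2^{-k}\cos(2^ky)$ is nowhere differentiable \cite{Ha}. It satisfies $|W|\le1$ and
\[
|\Delta_t^2W|\le\sum_k2^{-k}\min\{4,4^kt^2\}\le Ct .
\]
Thus the function \eqref{eq:ex} is tame and satisfies \eqref{eq:zyg}, and Theorem \ref{thm:pairs} applies with $v=w=(1+s)^{-2}$.\qed

\section{An explicit criterion for partners of the arctangent}\label{sec:schwarz}

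We follow the method of \cite{FI}: take the logarithm of the kernel and apply Schoenberg's argument \cite{Sc}. What we add is that the Schwarzian derivative controls the resulting operator for general $g$.

\begin{proof}[Proof of Theorem \ref{thm:schwarz}]
By \eqref{eq:kernel}, the commutator has kernel $\frac12e^{H(x,y)}$ with $H(x,y):=\ln L_g(x,y)-s|x-y|$. Consider the continuous, symmetric kernel
\[
\Gamma(x,y):=\partial_x\partial_y\ln L_g(x,y)=\frac{g'(x)g'(y)}{(g(x)-g(y))^2}-\frac1{(x-y)^2},
\]
which is the Grunsky kernel of $g$. For fixed $x$, the function $Y(y):=(g(y)-g(x))/\sqrt{g'(x)g'(y)}$ solves
\[
Y''=-\tfrac12(Sg)\,Y,\qquad Y(x)=0,\quad Y'(x)=1 .
\]
As $Sg\le0$, we get $|Y(y)|\ge|y-x|$, that is, $\Gamma\le0$. Therefore
\[
\int|\Gamma(x,y)|\dd y=-\Big[\frac{g'(x)}{g(x)-g(y)}-\frac1{x-y}\Big]_{y=-\infty}^{y=\infty}=\frac{2g'(x)}{1-g(x)^2}\le2s .
\]
By Schur's test, $2s+\Gamma\ge0$ as an operator in $L^2(\R)$.

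Let $h_x:=\mathbf 1_{(0,x)}$ for $x\ge0$ and $h_x:=-\mathbf 1_{(x,0)}$ for $x<0$. Then
\[
H(x,y)-H(x,0)-H(0,y)+H(0,0)=\ip{h_x}{(2s+\Gamma)h_y}
\]
is a positive semidefinite kernel. By the Schur product theorem so is its exponential, and hence so is $e^H$.

For the last assertion take $g(x)=\tanh(sx)$, which satisfies the hypotheses. The commutator $i[\arctan(P/s'),g(Q)]$ has kernel
\[
\tfrac12\sech(sx)\sech(sy)\,e^{-s'|x-y|}\,\frac{\sinh s(x-y)}{x-y}.
\]
If $s'<s$, its $2\times2$ minors are negative for large $|x-y|$.
\end{proof}

\begin{remark}\label{rem:last}
For $g=\frac2\pi\arctan$ we have $Sg=-2(1+x^2)^{-2}$. Also $g'\le\frac2\pi(1-g^2)$, because $\cos\theta\le1-4\theta^2/\pi^2$ for $|\theta|\le\pi/2$. So Theorem \ref{thm:schwarz} gives $i[\arctan(\alpha P),\arctan(\beta Q)]\ge0$ for $0<\alpha\beta\le\pi/2$. This covers the case $\alpha=\beta=1$ of \cite[Theorem 1]{FI}, but not the range $\alpha\beta\le3.125$ obtained there by a finer analysis of this one pair. On the other hand, the $2\times2$ minor at the points $\pm\sqrt3$ shows that positivity requires
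\[
\alpha\beta\le\frac{2\sqrt3}{\ln\big(4\pi/(3\sqrt3)\big)}<3.93 .
\]
We do not know the exact threshold.
\end{remark}

\end{document}
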